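\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\a{{\alpha}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Compact surfaces in $\R^3$ with maximum symmetry:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang, Zhang and Zimmermann found the largest finite groups, and the largest cyclic groups, of symmetries of a closed or bordered surface of given genus in $\R^3$, and listed the bordered surfaces on which these groups act.

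We give a short proof of their theorems which uses no orbifold theory. The orders come from one count of simplices, valid for closed and bordered surfaces alike. The topological types come from a decomposition into disks and bands and a trace identity.
\end{abstract}

\section{Introduction}

How large can a finite group of symmetries of a surface of given genus be? Write $\Sigma_g$ for the closed orientable surface of genus $g$. A bordered surface is measured by its {\it algebraic genus} $\a$, the rank of its fundamental group. We take $g,\a>1$ and recall some known answers.

(1) Abstract surfaces: (i) Hurwitz \cite{Hu} proved in 1893 the bound $84(g-1)$ for orientation-preserving actions on $\Sigma_g$. (ii) May \cite{Ma} proved in 1975 the bound $12(\a-1)$ for bordered surfaces.

(2) Surfaces in a 3-manifold: (i) For orientation-preserving actions which extend over a handlebody, Zimmermann \cite{Zi} obtained the bound $12(g-1)$ in 1979. (ii) In $S^3$ the orientation-preserving maxima are known for closed surfaces \cite{WWZZ1} and for bordered ones \cite{WWZZ3}. (iii) In $\R^3$, the genera of closed surfaces with prescribed symmetry are studied in \cite{Tu} and \cite{LT}, and symmetric embeddings of bordered surfaces in \cite{CC}. The maximum order problem in $\R^3$ was solved by C.~Wang, S.~Wang, Y.~Zhang and B.~Zimmermann \cite{WWZZ2} in 2017.

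This paper gives a simpler proof of the four main theorems of \cite{WWZZ2}. Surfaces are compact, connected and smoothly embedded. The actions in \cite{WWZZ2} are by definition conjugate to orthogonal ones, so we consider a finite group $G\subset O(3)$ preserving a surface $\Sigma\subset\R^3$. The action on $\Sigma$ need not be faithful. We put $G^o=G\cap SO(3)$.

\begin{definition}
$E_g$ is the largest order of a finite subgroup of $O(3)$ preserving some embedded $\Sigma_g$, and $EA_\a$ is the largest order of one preserving some bordered surface of algebraic genus $\a$. A prefix $C$ restricts the maximum to cyclic groups, and a superscript $o$ restricts it to subgroups of $SO(3)$.
\end{definition}

\begin{theorem}\label{CE}
Let $g>1$. Then (1) $CE^o_g=g+1$; (2) $CE_g=2g+2$ if $g$ is even, and $CE_g=2g$ if $g$ is odd.
\end{theorem}

\begin{theorem}\label{E}
For $g>1$ the numbers $E^o_g$ and $E_g$ are as follows.
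\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline $g$ & $3$ & $5,7$ & $11,19$ & $21$ & others\\
\hline $E^o_g$ & $12$ & $24$ & $60$ & $60$ & $2g+2$\\
\hline $E_g$ & $24$ & $48$ & $120$ & $88$ & $4g+4$\\\hline
\end{tabular}
\end{center}
\end{theorem}

Write $\Sigma_{g,b}$ and $\Sigma^-_{g,b}$ for the orientable and the non-orientable surface of genus $g$ with $b>0$ boundary circles. Their algebraic genera are $2g+b-1$ and $g+b-1$. Thus $\a$, $b$ and orientability determine a bordered surface, and $b\le\a+1$.

\begin{theorem}\label{CEA}
Let $\a>1$.

(1) $CEA^o_\a=CE^o_\a$. This order is attained exactly by $\Sigma_{0,\a+1}$ and by $\Sigma_{\a/2,1}$ ($\a$ even) or $\Sigma_{(\a-1)/2,2}$ ($\a$ odd).

(2) $CEA_\a=CE_\a$. This order is attained exactly by $\Sigma_{0,\a+1}$.
\end{theorem}

\begin{theorem}\label{EA}
Let $\a>1$.

(1) $EA^o_\a=E^o_\a$. This order is attained exactly by the following surfaces.
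\begin{center}
\begin{tabular}{|c|c|}
\hline $\a$ & $\Sigma$\\
\hline $3$ & $\Sigma_{0,4}$, $\Sigma^-_{1,3}$\\
\hline $5$ & $\Sigma_{0,6}$, $\Sigma_{1,4}$\\
\hline $7$ & $\Sigma_{0,8}$, $\Sigma^-_{4,4}$\\
\hline $11$ & $\Sigma_{0,12}$, $\Sigma^-_{6,6}$\\
\hline $19$ & $\Sigma_{0,20}$, $\Sigma_{4,12}$, $\Sigma^-_{10,10}$, $\Sigma^-_{14,6}$\\
\hline $21$ & $\Sigma_{5,12}$\\
\hline $29$ & $\Sigma_{0,30}$, $\Sigma_{5,20}$, $\Sigma_{9,12}$, $\Sigma_{14,2}$\\
\hline other even $\a$ & $\Sigma_{0,\a+1}$, $\Sigma_{\a/2,1}$\\
\hline other odd $\a$ & $\Sigma_{0,\a+1}$, $\Sigma_{(\a-1)/2,2}$\\\hline
\end{tabular}
\end{center}

(2) $EA_\a=E_\a$. This order is attained exactly by $\Sigma_{0,\a+1}$.
\end{theorem}

\begin{remark}
The proof in \cite{WWZZ2} studies the position of $\Sigma/G$ in the 3-orbifold $\R^3/G$. Ours saves work in three places.

(i) We count simplices in the solid bounded by a closed surface, or in the bordered surface itself. No orbifold fundamental group is needed, and nothing has to be recovered from a regular neighborhood. The fixed point arguments for cyclic groups reduce to the fact that $2n$ does not divide $n$.

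(ii) We do not classify the generating pairs $x,y$ of $A_4$, $S_4$, $A_5$ up to automorphism. Only the orders of $x$, $y$, $xy$ matter, and the inequality $b\le\a+1$ almost determines the possible orders of $xy$.

(iii) One construction embeds all the non-planar surfaces, so that no pictures are required.
\end{remark}

\begin{remark}
From \cite{WWZZ2} we keep the punctured spheres and disks of Example \ref{round}, the reduction to two indices $(r,s)$, the cases (a) and (b) below with their boundary formulas, and the idea of cutting along mirrors. Lemma \ref{count} is a Riemann--Hurwitz formula of the kind familiar for actions on graphs and handlebodies. The proof of Lemma \ref{bands} is the usual face tracing of topological graph theory \cite{GT}; case (a) corresponds to a rotary hypermap, see \cite{BJ}, and case (b) to a Petrie dual. Lemma \ref{trace} is a form of Fricke's trace identity and of Coxeter's formula for Petrie polygons \cite{Co}. Apart from basic topology, we assume only the facts (F1)--(F4) of the next section.
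\end{remark}

Section \ref{pre} contains three lemmas. In Section \ref{closed} we determine all the maximum orders, and in Section \ref{bordered} we identify the bordered surfaces. Section \ref{graphs} concerns graphs.

\section{Preliminaries}\label{pre}

A {\it ray} of a finite group $G\subset SO(3)$ is an open half-line from $0$ with nontrivial stabilizer. This stabilizer is cyclic, and its order is the {\it index} of the ray. We use the following standard facts.

\smallskip
(F1) A finite subgroup of $SO(3)$ is cyclic or is one of $D_n$, $A_4$, $S_4$, $A_5$. These have orders $2n$, $12$, $24$, $60$, and each has three orbits of rays, of indices $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ respectively. Each is the rotation subgroup of a finite group generated by reflections \cite{Co}.

(F2) Let $G\subset O(3)$ be finite and generated by reflections, with $G^o$ not cyclic. A closed chamber $C$ of $G$ is a cone with three walls and three edges. It meets each $G$-orbit once, and the stabilizer of a point of $C$ is generated by the reflections in the walls containing it \cite[\S1.12]{Hum}. Hence the edges represent the three orbits of rays, and $\R^3/G^o$ is the double of $C$ along $\partial C$.

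(F3) A compact manifold $K$ with a smooth action of a finite group $G$ has an equivariant triangulation \cite{Il}, and $H_*(K/G;\Q)\cong H_*(K;\Q)^G$ \cite[Ch.~III]{Br}. After subdivision, fixed sets are subcomplexes and $K/G$ is triangulated.

(F4) Near a fixed point, a smooth action of a finite group is equivalent to the action on the tangent space, or half-space \cite[Ch.~VI]{Br}. Hence, if a reflection preserves a connected surface, its mirror either contains the surface or is orthogonal to it at every common point.

\smallskip
From now on, $K$ denotes either the compact region bounded by an embedded $\Sigma_g$, or a bordered surface of algebraic genus $g$, where $g>1$. In both cases $K$ is connected, $\chi(K)=1-g$, and $H_i(K;\Q)=0$ for $i\ge2$. For the region this follows from $\chi(\partial K)=2\chi(K)$ and Alexander duality. A group preserving $\Sigma_g$ also preserves the region.

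\begin{lemma}\label{count}
Let a nontrivial finite group $G\subset SO(3)$ preserve $K$, and let $F$ be the intersection of $K$ with the rotation axes. Suppose that the components of $F$ form $k$ orbits, with stabilizers of orders $n_1,\dots,n_k$, and put $h=\dim H_1(K/G;\Q)$. Then $\chi(F)-\chi(K)=|G|(h+k-1)$, that is,
\begin{equation}\label{eq:count}
g-1=|G|\Big(h-1+\sum_{i=1}^k\big(1-\frac1{n_i}\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
A component of $F$ is a point or a segment in a ray, or is star-shaped about $0$. So the components of $F$ and of $F/G$ are contractible, which gives $\chi(F)=\sum|G|/n_i$ and $\chi(F/G)=k$. By (F3), $\chi(K/G)=1-h$. Since $G$ permutes the simplices outside $F$ freely, $\chi(K)-\chi(F)=|G|(\chi(K/G)-\chi(F/G))$.
\end{proof}

When $G\not\subset SO(3)$, the symbols $F$, $h$, $k$ will refer to $G^o$.

\begin{definition}\label{type}
Let $G\subset SO(3)$ be finite, and let $x,y\in G$ be rotations through $\pm2\pi/r$ and $\pm2\pi/s$ about rays of indices $r$ and $s$. A surface has {\it type $(x,y)$} if it is the union of the $G$-translates of an oriented disk $\Delta=U\cup B\cup V$ with the following properties. The pieces $U$ and $V$ are disks with stabilizers $\langle x\rangle$ and $\langle y\rangle$, and their $|G|/r+|G|/s$ translates are disjoint. The piece $B$ is a band joining $U$ to $V$, whose $|G|$ translates are disjoint and meet those disks only along their ends. Finally, $y$ turns $V$ through $+2\pi/s$, and either

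(a) $x$ turns $U$ through $+2\pi/r$, or

(b) $r=2$ and $x$ acts on $U$ as a reflection.
\end{definition}

The disk $\Delta$ meets its translate $f\Delta$ exactly when $f\in\langle x\rangle\cup\langle y\rangle$. So such a union is connected if and only if $x$ and $y$ generate $G$. Its algebraic genus is then $1+|G|(1-1/r-1/s)$.

\begin{lemma}\label{bands}
Let $\Sigma$ be connected of type $(x,y)$, with $b$ boundary circles, and put $c=xy^{-1}xy$.

In case (a), $\Sigma$ is orientable and $b=|G|/\ord(xy)$.

In case (b), $\Sigma$ is orientable if and only if $y$ lies in a subgroup of index $2$ in $G$, and $b=|G|/(2\ord c)$.
\end{lemma}

\begin{proof}
In case (a) the translates of the orientation of $\Delta$ agree on overlaps. In case (b), if $\Sigma$ is orientable, then the orientation-preserving elements form a subgroup of index $2$ containing $y$ but not $x$. Conversely, a subgroup $H$ of index $2$ containing $y$ cannot contain $x$. We then orient $\Sigma$ by giving $f\Delta$ the translated orientation for $f\in H$ and the opposite one for $f\notin H$.

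Let $e$ be the side of $B$ along which $\partial\Delta$ runs from $V$ to $U$, and let $e'$ be the other side. In $\partial\Sigma$, an arc of $\partial V$ joins $e'$ to $ye$. Arcs of $\partial U$ join $e$ to $xe'$ in case (a), and join $e$ to $xe$ and $e'$ to $xe'$ in case (b). So the boundary circle through $e$ runs along the sides
$$\text{(a)}\ \ e,\ xe',\ xye,\ \dots\qquad\qquad
\text{(b)}\ \ e,\ xe,\ xy^{-1}e',\ xy^{-1}xe',\ ce,\ \dots$$
It first returns to $e$, in the original direction, after $2\ord(xy)$ sides in (a) and after $4\ord c$ sides in (b). Every boundary circle is a translate of this one, and there are $2|G|$ sides in all.
\end{proof}

\begin{lemma}\label{trace}
If $x,y\in SO(3)$ and $x$ has order $2$, then
$$\tr(xy^{-1}xy)=(\tr y+\tr xy)^2-1.$$
\end{lemma}

\begin{proof}
Write $x=2uu^T-I$ with $|u|=1$, and put $d=\langle u,yu\rangle$. For every matrix $z$ we have $\tr xz=2\langle u,zu\rangle-\tr z$. With $z=y$ this gives $\tr y+\tr xy=2d$. With $z=y^{-1}xy$ it gives $\tr xz=2(2d^2-1)+1=4d^2-1$.
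\end{proof}

\section{Closed surfaces in $\R^3$}\label{closed}

We begin with the examples and then prove the upper bounds. It suffices to give bordered examples: if $G$ preserves a bordered surface of algebraic genus $g$, it also preserves a copy of $\Sigma_g$, the smoothed boundary of an invariant regular neighborhood. The upper bounds are proved for both kinds of $K$ at once.

\begin{example}[Planar surfaces]\label{round}
Each of the following is a $\Sigma_{0,g+1}$.

(1) Remove from the unit sphere $g+1$ small equal caps, evenly spaced along the equator. The symmetry group has order $4g+4$, and its rotation subgroup is $D_{g+1}$. It contains a rotation of order $g+1$. For even $g$, the product of this rotation with the equatorial reflection has order $2g+2$.

(2) Remove instead caps centered at the vertices of an inscribed regular polyhedron. Then $g=3,5,7,11,19$, and the symmetry groups have orders $24,48,48,120,120$. Half of their elements are rotations.

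(3) Remove from a flat round disk $g$ small equal disks, evenly spaced around its center. For odd $g$, the product of the rotation through $2\pi/g$ with the reflection in the plane of the disk is a symmetry of order $2g$.
\end{example}

\begin{example}[Disks and bands]\label{build}
Every pair $x,y$ as in Definition \ref{type} is the type of a surface in case (a), and also of one in case (b) if $r=2$.

Indeed, take small round disks $U$ and $V$ centered on the two rays, at distances $1$ and $2$ from $0$. Make them perpendicular to the rays, except that in case (b) a diameter of $U$ lies on its ray. Join $\partial U$ to $\partial V$ by an arc which misses the axes and whose interior misses all translates of the disks. Off the axes $G$ acts freely, with quotient a 3-manifold. After a small perturbation the arc embeds in this quotient, so its translates are disjoint. Thicken it to a narrow band $B$. In case (a), add a half twist if necessary to make $x$ and $y$ turn in the same sense. Now take all translates and round the corners.

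For instance, the generators $(123)$ and $(145)$ of $A_5$ give a surface of algebraic genus $21$ with $60$ rotational symmetries.
\end{example}

\begin{proposition}\label{cyclic}
Let a finite cyclic group $G\subset O(3)$ preserve $K$, and put $n=|G^o|$. Then $n\le g+1$. If $n\ge\max(g,3)$, then:

(i) $(h,k)=(0,2)$ when $n=g+1$, and $(h,k)=(1,1)$ when $n=g$;

(ii) if $G\ne G^o$, then $n$ is odd and $G$ contains the reflection in the plane perpendicular to the axis.
\end{proposition}

\begin{proof}
Assume $n>1$ and put $m=h+k-1$. All $n_i$ equal $n$, so \eqref{eq:count} reads
$$g=h+(n-1)m.$$
If $m\le0$, then $g\le h\le1$. So $m\ge1$ and $n\le g+1$. If $n\ge\max(g,3)$, then $2n-2>g$, so $m=1$ and (i) follows.

Now let $G=\langle\tau\rangle$ have order $2n$. By Lemma \ref{count}, $\chi(F)-\chi(K)=n$. This is not divisible by $2n$, so some nontrivial element of $G$ fixes a point off the axis. That element is not a rotation, so it is a reflection. It must be $\tau^n$, the only involution in $G$, and thus $n$ is odd. A $(-1)$-eigenvector of $\tau$ is fixed by $\tau^2$, so it spans the axis, and $\tau^n$ reverses it.
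\end{proof}

\begin{proposition}\label{large}
Let a finite group $G\subset SO(3)$ with $|G|\ge2g+2$ preserve $K$. Then $h=0$, $k=2$ and $0\notin K$. The two stabilizer orders $r\le s$ appear in the following table.
\begin{center}\small\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c||c|c|}
\hline $G$ & $D_{g+1}$ & $A_4$ & $S_4$ & $S_4$ & $A_5$ & $A_5$ & $A_5$ & $A_5$ & $A_4$ & $S_4$\\
\hline $r,s$ & $2,g+1$ & $2,3$ & $2,3$ & $2,4$ & $2,3$ & $2,5$ & $3,3$ & $3,5$ & $3,3$ & $3,4$\\
\hline $g$ & any & $3$ & $5$ & $7$ & $11$ & $19$ & $21$ & $29$ & $5$ & $11$\\\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
The factor multiplying $|G|$ in \eqref{eq:count} lies strictly between $0$ and $1/2$, while each $1-1/n_i$ lies in $[1/2,1)$. This forces $h=0$ and $k=2$, so
$$g-1=|G|\Big(1-\frac1r-\frac1s\Big),\qquad \frac12<\frac1r+\frac1s<1.$$
If $0\in K$ or $G$ is cyclic, then $s=|G|$ and $g=|G|(1-1/r)\ge|G|/2$, contrary to the hypothesis. So $r$ and $s$ are among the indices listed in (F1).

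For $G=D_n$, Proposition \ref{cyclic} and the hypothesis give $n=g+1$, whence $(r,s)=(2,n)$. For $A_4$, $S_4$, $A_5$, substituting the indices gives the other columns and one more candidate: $G=S_4$, $r=s=3$, $g=9$. There $F$ would have $16$ components on rays of index $3$, forming four orbits under $A_4$. Formula \eqref{eq:count} for $A_4$ would then give $8\ge12(-1+8/3)=20$.
\end{proof}

We call the eight columns to the left of the double line the {\it main cases}. By Example \ref{round}(2), the other two do not give the maximum order for their genus.

\begin{proposition}\label{mirror}
Let a finite group $G\ne G^o$ preserve $K$, with $G^o$ in one of the main cases. Then $G$ is generated by reflections, $K\cap\partial C$ is connected for a chamber $C$, and $r\ne s$.
\end{proposition}

\begin{proof}
Two $G^o$-orbits of rays have the same index only for $D_{g+1}$ and $A_4$, and then exactly one of the two meets $K$. So $G$ preserves each of the three orbits. Hence each ray is fixed by an element $\sigma\in G\setminus G^o$, necessarily a reflection. A rotation $\rho\in G$ about this ray is the product of the reflections $\sigma$ and $\sigma\rho$. Thus reflections generate $G$.

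By (F2), $K/G^o$ is the double of the connected set $K\cap C\cong K/G$ along $K\cap\partial C$. Since $h=0$, the Mayer--Vietoris sequence shows that $K\cap\partial C$ is connected.

Suppose $r=s$. Then $G$ is the symmetry group of an icosahedron, and $K$ meets the rays of index $3$ and no others. Let $W$ be the wall of $C$ between the edges of indices $2$ and $5$. Its translates form the cone over the $1$-skeleton of the icosahedron, which separates the rays of index $3$ from one another. As $K$ is connected and invariant, it meets $W$. So $K\cap\partial C$ has points both in $W$ and on the opposite edge. But it misses the boundary of the sector $W$, which contradicts its connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CE}]
By Proposition \ref{cyclic}, $|G^o|\le g+1$, so $|G|\le2g+2$. If $g$ is odd and $G\ne G^o$, part (ii) excludes $|G^o|=g+1$, so $|G|\le 2g$. Example \ref{round}(1) and (3) attain the bounds.
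\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Examples \ref{round} and \ref{build} attain all the stated values. Proposition \ref{large} gives the upper bound for $E^o_g$, and $E_g\le2E^o_g$ gives the one for $E_g$ when $g\ne21$. If $g=21$ and $|G|>88$, then $|G^o|>44$. So $G^o=A_5\ne G$ and $r=s=3$, contrary to Proposition \ref{mirror}.
\end{proof}

\section{Bordered surfaces in $\R^3$}\label{bordered}

The last two proofs apply equally when $K$ is a bordered surface $\Sigma$ and $g=\a$. So the orders in Theorems \ref{CEA} and \ref{EA} are established, and it remains to identify the surfaces. We first list the pairs to which Example \ref{build} will be applied. Throughout, $t=\ord(xy)$.

\begin{example}\label{pairs}
(1) Let $\sigma_1,\sigma_2,\sigma_3$ be the reflections in the walls of a chamber, in any order. Then $x=\sigma_1\sigma_2$ and $y=\sigma_2\sigma_3$ generate the rotation subgroup, and $xy=\sigma_1\sigma_3$. Thus every ordering of a triple in (F1) occurs as $(r,s,t)$.

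(2) The pair $(123),(145)$ in $A_5$ gives $(r,s,t)=(3,3,5)$.

(3) All $5$-cycles are conjugate in $S_5$, so we may identify $A_5$ with the icosahedral rotation group in such a way that $y=(12345)$ is a rotation through $2\pi/5$. For $x=(13)(24)$, $(132)$, $(123)$, multiplying from left to right gives $xy=(14325)$, $(145)$, $(13245)$. A proper subgroup containing $y$ lies in a dihedral group of order $10$, so each pair generates $A_5$. We obtain $(r,s,t)=(2,5,5)$, $(3,5,3)$, $(3,5,5)$.
\end{example}

\begin{proposition}\label{structure}
Let a finite group $G\subset SO(3)$ preserve a bordered surface $\Sigma$ of algebraic genus $\a>1$. If $G=\Z_{\a+1}$ or $|G|\ge2\a+2$, then $\Sigma$ has type $(x,y)$ for some generators $x,y$ of $G$. Their orders are $r=s=\a+1$ in the first case, and the $r,s$ of Proposition \ref{large} in the second.
\end{proposition}

\begin{proof}
By Propositions \ref{cyclic} and \ref{large}, we have $h=0$, $k=2$, $s\ge3$, and all point stabilizers on $\Sigma$ are cyclic. A nontrivial stabilizer either rotates the tangent plane, or has order $2$ and reflects it. By (F4), the corresponding component of $F$ is an interior point or a proper arc, and $\Sigma/G$ is a surface with nonempty boundary. Since $h=0$, it is a disk. The set $F/G$ consists of an interior point, together with a second interior point or a boundary arc.

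Cut $\Sigma/G$ into two disks, each containing one component of $F/G$, and a band between them. The band is covered trivially. A component of the preimage of either disk is a cyclic cover branched at one point, or a double along a boundary arc, so it is again a disk. Let $B$ be a lift of the band and $U,V$ the adjacent disks, with stabilizers of orders $r,s$. Orient their union and choose the generators $x,y$ of the stabilizers as in Definition \ref{type}. They generate $G$ because $\Sigma$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CEA}]
(1) Put $n=\a+1\ge3$. By Proposition \ref{structure}, $\Sigma$ is in case (a), with $x$ and $y$ rotations through $\pm2\pi/n$ about one axis. So $xy=1$ or $xy=y^2$, and both occur by Example \ref{build}. By Lemma \ref{bands}, $\Sigma$ is orientable with $b=n$ or $b=\gcd(2,n)$ respectively.

(2) Let $G$ attain $CEA_\a$. By Proposition \ref{cyclic}, it contains the reflection $\sigma$ in the plane $\Pi$ perpendicular to the axis. Since $|G^o|\ge3$, the surface meets the axis perpendicularly, in $k$ points.

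If $\a$ is odd, then $k=1$. The one point is fixed by $\sigma$, so it is $0$, and $\Sigma$ is tangent to $\Pi$ there. By (F4), $\Sigma\subset\Pi$, so $\Sigma\cong\Sigma_{0,\a+1}$.

If $\a$ is even, then (1) applies to $G^o$, and $\sigma$ exchanges the two points. Hence $\Sigma$ crosses $\Pi$, orthogonally by (F4), and $\sigma$ reverses the orientation of $\Sigma$. As $\sigma$ commutes with $y$, the rotation $y$ turns $\Sigma$ in opposite senses at the two points. Thus $xy=1$ and $\Sigma\cong\Sigma_{0,\a+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EA}]
(1) A group attaining $EA^o_\a$ is in one of the main cases, and $\Sigma$ has some type $(x,y)$ by Proposition \ref{structure}. We claim that the main cases give exactly the following surfaces.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline $\a$ & $G$ & $r,s$ & $t$ & case (a) & $\ord c$ & case (b)\\
\hline any & $D_{\a+1}$ & $2,\a+1$ & $2$ & $\Sigma_{0,\a+1}$ & $\ord y^2$ & $\Sigma_{\a/2,1}$ or $\Sigma_{(\a-1)/2,2}$\\
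\hline $3$ & $A_4$ & $2,3$ & $3$ & $\Sigma_{0,4}$ & $2$ & $\Sigma^-_{1,3}$\\
\hline $5$ & $S_4$ & $2,3$ & $4$ & $\Sigma_{0,6}$ & $3$ & $\Sigma_{1,4}$\\
\hline $7$ & $S_4$ & $2,4$ & $3$ & $\Sigma_{0,8}$ & $3$ & $\Sigma^-_{4,4}$\\
\hline $11$ & $A_5$ & $2,3$ & $5$ & $\Sigma_{0,12}$ & $5$ & $\Sigma^-_{6,6}$\\
\hline $19$ & $A_5$ & $2,5$ & $3$ & $\Sigma_{0,20}$ & $5$ & $\Sigma^-_{14,6}$\\
 & & & $5$ & $\Sigma_{4,12}$ & $3$ & $\Sigma^-_{10,10}$\\
\hline $21$ & $A_5$ & $3,3$ & $5$ & $\Sigma_{5,12}$ & & \\
\hline $29$ & $A_5$ & $3,5$ & $2$ & $\Sigma_{0,30}$ & & \\
 & & & $3$ & $\Sigma_{5,20}$ & & \\
 & & & $5$ & $\Sigma_{9,12}$ & & \\\hline
\end{tabular}
\end{center}

{\it The values of $t$.} In $D_{\a+1}$ we have $x\notin\langle y\rangle$, so $t=2$ and $c=y^2$. For the other groups, apply $b\le\a+1$ to the case (a) surface of type $(x,y)$ given by Example \ref{build}. By Lemma \ref{bands},
$$t\ge|G|/(\a+1).$$
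The element orders of $G$ satisfying this are those listed, together with $t=4$ for $\a=7$ and $t=3$ for $\a=21$. In the first exception $y$ and $xy$ are odd permutations, so $x$ lies in the normal four-group of $S_4$. Then $y$ alone generates the quotient $S_3$, which is impossible. The second exception does not occur either, since two $3$-cycles generating $A_5$ share exactly one letter, so their product is a $5$-cycle. Every listed value of $t$ occurs, by Examples \ref{pairs} and \ref{build}.

{\it The order of $c$ when $r=2$.} A rotation has order $2$, $3$, $4$ exactly when its trace is $-1$, $0$, $1$, and order $5$ exactly when its trace is a root $\lambda$ of $\lambda^2-1=\lambda$. For $\{s,t\}=\{3,3\}$, $\{3,4\}$, $\{3,5\}$, Lemma \ref{trace} gives $\tr c=-1$, $0$, $\lambda$, so $\ord c=2$, $3$, $5$. For $s=t=5$ we have $\tr y=(1+\sqrt5)/2$, and $\tr xy$ must be the other root because $\tr c\le3$. The roots have sum $1$, so $\tr c=0$ and $\ord c=3$.

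{\it The surfaces.} The groups $A_4$ and $A_5$ have no subgroup of index $2$, and the only one in $S_4$ is $A_4$. So $y$ lies in such a subgroup just in the dihedral row and in the row $\a=5$. Lemma \ref{bands} now gives the two columns of surfaces. Every row attains $EA^o_\a$, except the dihedral row when $\a=3,5,7,11,19,21$. This proves (1).

(2) Let $G$ attain $EA_\a$. Then $G\ne G^o$ and $G^o$ is in a main case, so Proposition \ref{mirror} applies. As $\Sigma$ is perpendicular to a ray of index $s\ge3$, it lies in no plane through $0$. By (F4) it meets all mirrors, and hence all rays, orthogonally. So $P=\Sigma\cap C\cong\Sigma/G$ is a surface with corners. It is a disk, because $H_1(\Sigma;\Q)^G\subset H_1(\Sigma;\Q)^{G^o}=0$.

The set $J=\Sigma\cap\partial C$ is a connected $1$-manifold in $\partial P$. It passes from one wall to another at exactly two points, and these lie on different edges of $C$ since $r\ne s$. Only one wall contains both edges. Hence $J$ is an arc made of three consecutive subarcs, one in each wall.

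Cut off from the spherical triangle $S^2\cap C$ its corner on the third edge. What remains is a disk meeting the walls in the same pattern as $P$, so there is a homeomorphism from $P$ onto it which matches the subarcs in each wall. By (F2) this extends to an equivariant embedding of $\Sigma$ in $S^2$. Therefore $\Sigma\cong\Sigma_{0,\a+1}$.
\end{proof}

\section{A remark on graphs in $\R^3$}\label{graphs}

The upper bounds of Section \ref{closed} use only that $K\subset\R^3$ has a finite equivariant triangulation and rational Betti numbers $1,g,0,0$. So they hold for finite connected graphs with first Betti number $g>1$. Each surface in Examples \ref{round} and \ref{build} deformation retracts onto an invariant graph, so the bounds are attained. Thus the four maximum orders for graphs equal those for surfaces, which recovers Theorem 5.1 of \cite{WWZZ2}.

\end{document}
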